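\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\NC}{\mathrm{NC}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\val}{\mathrm{val}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Weighted Matching in General Graphs\\ in Sublinear Deterministic Parallel Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a deterministic parallel algorithm for minimum cost perfect matching in general graphs. On a graph with $n$ vertices and integer costs bounded by $W$, it takes time $\tO(n^{2/3}\log W)$ on polynomially many processors. Such a bound has been known for bipartite graphs since 1988, whereas, to our knowledge, no sublinear bound was known for weighted general graphs. The main obstacle is the blossom structure, which the classical algorithms build and dismantle one step at a time. Our algorithm maintains no blossoms and recomputes them in parallel whenever they are needed. It selects many disjoint cheapest augmenting paths at once by rank queries to a family of subspaces, and it passes from one cost scale to the next by solving small blossoms exactly and absorbing large ones into vertex potentials. The same time bound follows for maximum weight matching, minimum $T$-joins and undirected shortest paths with negative edges.
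\end{abstract}

\section{Introduction}
\label{sec:intro}

Matching is a basic test case for the role of randomness in parallel computation. With polynomially bounded costs, a minimum cost perfect matching can be found by a randomized algorithm in polylogarithmic time on polynomially many processors \cite{KUW86,MVV87}. Without randomness, even \emph{sublinear} time is difficult to reach, since the usual combinatorial algorithms may perform a linear number of augmentations one after another.

In \cite{GPV93}, Goldberg et al. obtain the first sublinear deterministic bounds for bipartite graphs, including time $\tO(n^{2/3}\log W)$ for the weighted problem. Interior point methods give $\tO(\sqrt m\log W)$ for bipartite graphs with $m$ edges \cite{GPST92}. In \cite{CGGRT26}, Chatterjee et al. settle the bipartite case for polynomially bounded costs by placing it in $\NC$ (see also \cite{KS26}).

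Less is known for general graphs. Extending \cite{FGT16}, Svensson and Tarnawski \cite{ST17} achieve polylogarithmic time for small costs, but with $n^{O(\log^2n)}$ processors. The algorithms of \cite{AV20,San18} put the planar case in $\NC$, and \cite{AV19} reduces the search problem to the weighted decision problem. The scaling algorithms of \cite{Gab85,GT91,DPS18} are efficient sequentially, but each of their searches is itself a sequential process. We are not aware of any deterministic algorithm for weighted general graphs that runs in time $o(n)$ on polynomially many processors.

In this paper, we extend the bound of \cite{GPV93} to all graphs (Theorem~\ref{thm:main}). The resulting time is sublinear whenever $W\le 2^{n^{1/3-\epsilon}}$. We do not resolve whether the problem is in $\NC$. Three difficulties arise that are absent in the bipartite case:
\begin{enumerate}
\item \emph{Finding one path:} a subpath of a cheapest alternating path need not be cheapest, so repeated squaring does not apply. We cut such a path into pieces with at most eight endpoints, each of which is cheapest for its endpoints.
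\item \emph{Finding many paths:} disjoint augmenting paths do not form a flow. We express the best ones as pairs of paths in a digraph, and choose many pairs by a deterministic sampling procedure that only evaluates ranks.
\item \emph{Changing the scale:} vertex potentials cannot carry the dual solution of one scale to the next. We show that they can do so for all large blossoms, up to a small number of unmatched vertices.
\end{enumerate}

Several ideas are taken from earlier work. Scaling with a unit penalty per edge is due to Gabow and Tarjan \cite{GT91}, and the separate treatment of large and small blossoms is due to Duan et al. \cite{DPS18}. The description of blossoms by thresholds is from Cygan et al. \cite{CGS15}, and Sankowski \cite{San18} uses it in parallel algorithms. Phases of shortest paths go back to \cite{HK73}, and the view of a shortest augmenting path as two paths joined by a bridge goes back to \cite{MV80} (see also \cite{Gab17}). Sampling and contracting in matroids appears in \cite{KUW88}, and derandomization by pairwise independence in \cite{Lub86}. We use the algorithm of \cite{CGGRT26} as a subroutine.

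Section~\ref{sec:prelim} collects the facts on matchings and gammoids that we need. Section~\ref{sec:paths} computes cheapest alternating paths and blossoms. Section~\ref{sec:pairs} gives the sampling procedure, and Section~\ref{sec:phase} applies it to augmenting paths. Section~\ref{sec:scaling} contains the scaling algorithm and the main theorem. Section~\ref{sec:conclusion} lists the remaining questions.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Model of Computation}

All algorithms are deterministic and run on a PRAM whose number of processors is polynomial in the input length. A procedure is in $\NC$ if its time is polylogarithmic in that length. We assume $W\ge2$. The notation $\tO$ hides factors polynomial in $\log n$ and $\log\log W$. We freely use that arithmetic, sorting and connected components are in $\NC$.

\subsection{Matchings and Blossoms}

Let $M$ be a matching in a graph with edge costs $c$. A vertex is \emph{free} if $M$ does not cover it. Paths are simple and are identified with their edge sets. The \emph{gain} of an edge set $L$ is
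$$g(L)=c(L\setminus M)-c(L\cap M)=c(M\oplus L)-c(M).$$
A matching is \emph{full} on an odd vertex set $B$ if it has $(|B|-1)/2$ edges inside $B$.

A \emph{dual solution} consists of numbers $y_v$, a laminar family of odd sets of size at least three, and numbers $z_B\ge0$ for these sets, such that every edge satisfies
\begin{equation}
\label{eq:dual}
c(uv)\ \ge\ y_u+y_v-\sum_{B\ni u,v}z_B .
\end{equation}
An edge is \emph{tight} if equality holds. We use two consequences of Edmonds' algorithm \cite{Edm65}. For the first see \cite[Ch.~25, 26]{Sch03}. The second describes the state of the algorithm once all vertices lie in one blossom \cite{Gab85,CGS15}.

\begin{fact}
\label{fact:even}
A multigraph with a perfect matching has a dual solution such that every minimum cost perfect matching consists of tight edges and is full on every set of the family.
\end{fact}

\begin{fact}
\label{fact:odd}
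A complete graph $K$ of odd order at least three has a dual solution whose family contains $V(K)$ and has the following property. For every member $B$ and every $v\in B$, some perfect matching of $B-v$ consists of tight edges and is full on every member contained in $B$.
\end{fact}

Take $K$ and a dual solution as in Fact~\ref{fact:odd}. The \emph{blossoms} are $V(K)$ and the members with $z_B>0$. A perfect matching of $B-v$ is \emph{tight} if its edges are tight and it is full on all blossoms contained in $B$. Let $\mu(v)$ be the minimum cost of a perfect matching of $K-v$, and put
$$\theta(uv)=c(uv)+\mu(u)+\mu(v).$$

\begin{lemma}[cf. \cite{CGS15}]
\label{lem:blossoms}
A perfect matching of $K-v$ has cost $\mu(v)$ if and only if it is tight. Moreover, the blossoms have \emph{heights} $h(B)$, strictly increasing with inclusion, such that:
\begin{enumerate}
\item if $B$ is the smallest blossom containing $u$ and $v$, then $\theta(uv)\ge h(B)$, with equality if and only if $uv$ is tight;
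\item for each $a$, the nontrivial components of the graph $\{e:\theta(e)\le a\}$ are the maximal blossoms of height at most $a$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $C=\sum_uy_u-\sum_Bz_B(|B|-1)/2$. By (\ref{eq:dual}), a perfect matching of $K-v$ costs at least $C-y_v$, with equality exactly when it is tight. Hence $\mu(v)=C-y_v$. With $h(B)=2C-\sum_{B'\supseteq B}z_{B'}$, item 1 restates (\ref{eq:dual}). It follows that every edge with $\theta\le a$ lies in a blossom of height at most $a$. Conversely, the tight edges inside a blossom $B$ have $\theta\le h(B)$. They contain a perfect matching of $B-v$ for every $v\in B$, and therefore connect $B$.
\end{IEEEproof}

In particular, $\mu$ determines the blossoms and their heights, and every height is a value of $\theta$.

\begin{example}
In $K_5$, let one triangle have edges of cost $0$, and let all other edges have cost $2$. Then $\mu\equiv2$. The blossoms are the triangle, of height $4$, and the whole vertex set, of height $6$.
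\end{example}

\subsection{Disjoint Paths and Gammoids}

In a digraph with a set of sources, let $\rho(X)$ be the largest number of vertex-disjoint paths from the sources to a vertex set $X$. Paths with a single vertex are allowed.

\begin{fact}[\cite{Mas72,Lin73}]
\label{fact:gammoid}
There are real vectors, one for each vertex, such that $\rho(X)$ is the dimension of the span of the vectors of $X$, for every $X$.
\end{fact}

These vectors are used only in the analysis. By \cite[Theorem 1.1]{CGGRT26}, a maximum weight perfect matching in a bipartite graph with polynomially bounded weights can be found in $\NC$. The standard reduction of disjoint paths to bipartite matching then gives the following.

\begin{fact}
\label{fact:flow}
The number $\rho(X)$, and a family of paths attaining it, can be found in $\NC$.
\end{fact}

\section{Cheapest Alternating Paths}
\label{sec:paths}

In this section $M$ is a given minimum cost perfect matching of a complete graph $G$ with $n$ vertices and integer costs.

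\subsection{The Algorithm}

A \emph{linkage} is a possibly empty union of vertex-disjoint alternating paths, each of which begins and ends with an edge of $M$. If $X$ is the set of its endpoints, then its symmetric difference with $M$ is a perfect matching of $G-X$.

Number the edges $1,2,\ldots$. Lower the cost of edge $i$ by $2^{-i-1}$ if it is in $M$, and raise it by that amount otherwise. Distinct edge sets now have distinct gains, alternating cycles have positive gain, and strict inequalities between the original gains are preserved.

We keep a table that stores at most one linkage for each endpoint set $X$ with $|X|\le8$. Initially it holds only the empty linkage. In one round we form all unions of at most three stored linkages and at most three further edges. For each $X$, we store the union of least gain among those that are linkages with endpoint set $X$. We perform $2\lceil\log_2n\rceil+2$ rounds, each of which is in $\NC$.

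\begin{theorem}
\label{thm:paths}
For all $u\ne v$, the final table contains the linkage $P$ of least gain with endpoints $u,v$, and $M\oplus P$ is a minimum cost perfect matching of $G-u-v$.
\end{theorem}

\begin{IEEEproof}
A perfect matching of $G-u-v$ differs from $M$ by such a path and by alternating cycles. This proves the second claim. The first is clear if $P$ is a single edge, so assume it is not.

Add a new edge $f$ between $u$ and $v$, of cost $-g(P)$. Then $M$ and $M'=(M\oplus P)+f$ are both minimum cost perfect matchings. Take a dual solution from Fact~\ref{fact:even}. Each of $M,M'$ has exactly one edge leaving each set $B$ of the family. Thus the cycle $Z=P+f$ either has no edge leaving $B$, or has exactly two, $e_B\in M$ and $e'_B\notin M$.

Draw a convex polygon whose corners are the edges of $Z$ in cyclic order, and draw all segments $e_Be'_B$. They do not cross, because the family is laminar. Complete them to a triangulation. The triangles form a tree of maximum degree three, in which adjacent triangles share a diagonal.

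Let $\cS$ be a subtree that is joined to the rest of the tree by at most three diagonals. Call a corner of $\cS$ \emph{interior} if all triangles containing it belong to $\cS$. Let $L(\cS)$ consist of the corners of $\cS$ that are in $M$, together with the interior corners other than $f$.

If $e\in L(\cS)\setminus M$, then every corner joined to $e$ by a side or a diagonal is a corner of $\cS$. Hence both neighbors of $e$ on $Z$ lie in $L(\cS)$, and $L(\cS)$ is a linkage. For the same reason,
\begin{equation}
\label{eq:closed}
e'_B\in L(\cS)\ \Longrightarrow\ e_B\in L(\cS).
\end{equation}
For the whole tree, $L(\cS)=P$. Otherwise the corners of $\cS$ form at most three arcs of the polygon, and only the ends of these arcs can fail to be interior. Removing $f$ splits at most one arc. So $L(\cS)$ has at most four paths, and its endpoint set $X$ has size at most eight.

By (\ref{eq:dual}), every perfect matching of $G-X$ costs at least
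$$\sum_{x\notin X}y_x-\sum_Bz_B\left\lfloor|B\setminus X|/2\right\rfloor .$$
The matching $M\oplus L(\cS)$ attains this bound: its edges are tight, and by (\ref{eq:closed}) at most one of them leaves any $B$. Thus $L(\cS)$ is the unique linkage of least gain for $X$. Once it is formed, it stays in the table.

We now split $\cS$ by deleting one triangle, in the balanced manner familiar from \cite{Ruz80}. If at most two diagonals leave $\cS$, delete a centroid. Each part then has at most half the triangles and at most three leaving diagonals. If three diagonals leave $\cS$, delete the median of the three triangles at which they leave. Each part then has at most two leaving diagonals.

Let $\cS_i$ be the at most three parts. Each $L(\cS_i)$ is contained in $L(\cS)$. The triangles containing a given corner form a path in the tree, so every element of $L(\cS)$ that is not a corner of the deleted triangle lies in some $L(\cS_i)$. Hence $L(\cS)$ is formed at most one round after all the $L(\cS_i)$. Sizes halve at least every second step, so $P$ is formed within the stated number of rounds.
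\end{IEEEproof}

\subsection{Computing the Blossoms}

\begin{lemma}
\label{lem:compute}
Let $K$ be a complete graph of odd order at least three with integer costs, and let a minimum cost perfect matching of $K-s$ be given for one vertex $s$. Then we can find in $\NC$ the function $\mu$, the blossoms with their heights, and a tight perfect matching of $B-v$ for every blossom $B$ and every $v\in B$.
\end{lemma}

\begin{IEEEproof}
Apply Theorem~\ref{thm:paths} to $K-s$. For each $v\neq s$, trying all partners of $s$ gives a minimum cost perfect matching of $K-v$. This yields $\mu$, and Lemma~\ref{lem:blossoms} yields the blossoms. A minimum cost perfect matching of $K-v$ is tight. So its restriction to a blossom $B\ni v$ is a tight perfect matching of $B-v$.
\end{IEEEproof}

\section{Independent Planes via Rank Queries}
\label{sec:pairs}

Let $(L_b)_{b\in E}$ be $m\ge1$ two-dimensional subspaces of a finite-dimensional real space. For $R,F\subseteq E$ write $L(R)=\sum_{b\in R}L_b$, $r(R)=\dim L(R)$ and $r(R|F)=r(R\cup F)-r(F)$. A set $I$ is \emph{independent} if $r(I)=2|I|$. Let $\nu$ be the largest size of an independent set. We wish to find a large independent set, given only an oracle for $r$.

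\subsection{Sampling Subspaces}

Let $\kappa=\lceil\log_2(32m)\rceil$, and identify $E$ with a subset of $\mathbb{F}_{2^\kappa}$. For $p=2^{-j}$, $0\le j\le\kappa$, a \emph{$p$-sample} of $A\subseteq E$ is the set of $b\in A$ for which the first $j$ bits of $\alpha b+\beta$ vanish. For uniform $\alpha,\beta\in\mathbb{F}_{2^\kappa}$, the elements are chosen pairwise independently with probability $p$. There are $O(m^2)$ samples, so expectations can be computed exactly.

The next lemma rests on isotropic position, as in \cite{Bar98,For02,BCCT08}. We include the argument.

\begin{lemma}
\label{lem:chain}
Let $(U_b)_{b\in A}$ be subspaces of a finite-dimensional real space $Y$. There are a chain $0=Y_0\subset\dots\subset Y_t=Y$, with $n_i=\dim Y_i/Y_{i-1}$, and numbers $D_1\ge\dots\ge D_t\ge0$, with the following properties. If $U_b^i$ is the image of $U_b\cap Y_i$ in $Y_i/Y_{i-1}$, then $\sum_b\dim U_b^i=n_iD_i$, and a $p$-sample $R$ of $A$ satisfies
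\begin{equation}
\label{eq:sample}
\Ex\dim\sum_{b\in R}U_b^i\ \ge\ n_i\,\frac{pD_i}{1+pD_i}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The density of a nonzero subspace $X$ is $\sum_b\dim(U_b\cap X)/\dim X$. Let $Y_1$ have the largest density $D_1$ and, subject to this, the least dimension. Continue in $Y/Y_1$ with the images of the $U_b$. The density of $Y_2$ is a weighted average of $D_1$ and $D_2$, so $D_2\le D_1$, and similarly for later indices. It remains to prove (\ref{eq:sample}). We may assume that $Y=Y_1$ has dimension $d$ and density $D$, and that all proper nonzero subspaces have smaller density.

Fix coordinates, and let the columns of $X_b$ be a basis of $U_b$. Consider $\varphi(S)=\sum_b\log\det(X_b^TSX_b)$ on positive definite matrices $S$ of determinant one. We claim that $\varphi$ attains its minimum. Take a sequence of such matrices leaving every compact set, with eigenvalues $\sigma_1\le\dots\le\sigma_d$. Pass to a subsequence on which the orthonormal eigenbases converge. Let $V_j$ be the span of the first $j$ limit vectors, and let $a_j=\sum_b\dim(U_b\cap V_j)$.

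In the limit basis, $X_b$ has a nonzero minor on the rows $j$ at which $\dim(U_b\cap V_j)$ increases. By the Cauchy--Binet formula and $\sum_j\log\sigma_j=0$,
\begin{align*}
\varphi(S)&\ge\sum_j(a_j-a_{j-1})\log\sigma_j-O(1)\\
&=\sum_{j<d}(Dj-a_j)\log\frac{\sigma_{j+1}}{\sigma_j}-O(1).
\end{align*}
This tends to infinity, since $a_j<Dj$ for $0<j<d$ and $\sigma_d/\sigma_1\to\infty$. The claim follows.

Use a minimizer as the inner product, and let $\Pi_b$ be the orthogonal projection onto $U_b$. Stationarity gives $\sum_b\tr(\Pi_bH)=0$ for every traceless symmetric $H$. Hence $\sum_b\Pi_b=DI$. For $\Pi=\sum_{b\in R}\Pi_b$, pairwise independence gives $\Ex\,\tr\,\Pi=pDd$ and $\Ex\,\tr\,\Pi^2\le pDd+p^2D^2d$. Since $2x-x^2\le1$, the rank of $\Pi$ is at least $2\gamma\,\tr\,\Pi-\gamma^2\tr\,\Pi^2$ for every $\gamma$. Taking $\gamma=1/(1+pD)$ proves (\ref{eq:sample}).
\end{IEEEproof}

Fix a nonempty $A\subseteq E$, and let $a=|A|$. For $F\subseteq E$ and a $p$-sample $R$ of $A$, define the \emph{deficiency}
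$$\delta(F,p)=2-\frac{\Ex\,r(R|F)}{pa}.$$
Let $\eta$ be the largest power of $1/2$ with $\eta\le1/(112\kappa)$. The following lemma transfers a deficiency to samples of half the size.

\begin{lemma}
\label{lem:halve}
Let $p\ge2^{1-\kappa}$ and $p'=\min\{1,p/\eta^3\}$. Some $p'$-sample $R'$ of $A$ satisfies $|R'|\le3pa/\eta^3$ and
$$\delta(F\cup R',p/2)\ \ge\ \delta(F,p)-14\eta .$$
\end{lemma}

\begin{IEEEproof}
If $p'=1$, then $R'=A$ gives deficiency $2$. So let $p'<1$. Work modulo $L(F)$, and apply Lemma~\ref{lem:chain} to the images $U_b$ of the $L_b$, $b\in A$. Let $j$ be the number of indices with $D_i\ge\eta/p$. Define $x\in[0,2]$ by
$$a(2-x)=\sum_{b\in A}\dim\frac{U_b+Y_j}{Y_j}=\sum_{i>j}n_iD_i .$$
Summing (\ref{eq:sample}) over $i>j$ gives $\Ex\,r(R|F)\ge(1-\eta)pa(2-x)$. Thus $\delta(F,p)\le x+2\eta$.

Since $\sum_in_iD_i\le2a$, we have $\dim Y_j\le2pa/\eta$. Let $q$ be the dimension of the image of $Y_j$ modulo $\sum_{b\in R'}U_b$. Summing (\ref{eq:sample}) for $R'$ over $i\le j$ gives
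$$\Ex\,q\le\sum_{i\le j}\frac{n_i}{1+p'D_i}\le\eta^2\dim Y_j\le2\eta pa .$$
By Markov's inequality, some $R'$ has both $q\le6\eta pa$ and $|R'|\le3p'a$. For this $R'$ and any $R\subseteq A$,
$$r(R|F\cup R')\le q+\sum_{b\in R}\dim\frac{U_b+Y_j}{Y_j}.$$
Averaging over $(p/2)$-samples gives $\delta(F\cup R',p/2)\ge x-12\eta$.
\end{IEEEproof}

\subsection{The Algorithm}

For each power of two $k\le m$ in parallel, start with $F=\emptyset$ and repeat the following iteration.
\begin{enumerate}
\item Let $A=\{b:r(\{b\}|F)=2\}$ and $a=|A|$. If $a\le k$, add $A$ to $F$ and stop with failure.
\item Let $p$ be the power of $1/2$ with $k\le pa<2k$. If some $p$-sample $R$ of $A$ has $r(R)\ge|R|+k/2$, then order $R$, output its elements that raise the rank of the preceding ones by two, and stop.
\item While $pa>1/16$, do the following. Among the $p'$-samples $R'$ of $A$ with $|R'|\le3pa/\eta^3$, choose one that maximizes $\delta(F\cup R',p/2)$. Add it to $F$ and halve $p$.
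\end{enumerate}
Return the largest output, or a single element if there is no output.

\begin{theorem}
\label{thm:pairs}
The algorithm returns an independent set of size $\Omega(\nu/\kappa^4)$. It makes $O(\kappa^2)$ rounds of polynomially many rank queries, with $\NC$ computations between them.
\end{theorem}

\begin{IEEEproof}
An output of Step 2 is independent and has at least $r(R)-|R|\ge k/2$ elements. If Step 2 does not stop, then $\delta(F,p)\ge1/2$. Step 3 keeps $p\ge2^{-\kappa}$, and so it halves $p$ at most $\kappa$ times. By Lemma~\ref{lem:halve}, it ends with $\delta(F,p)\ge3/8$. It adds at most $12k/\eta^3$ elements to $F$.

Every set $R$ satisfies
$$r(R|F)\ge\sum_{b\in R}r(\{b\}|F)-2|R|(|R|-1),$$
and a $p$-sample has $\Ex\,|R|(|R|-1)\le(pa)^2\le pa/16$ at the end of Step 3. Hence the average of $2-r(\{b\}|F)$ over $A$ is then at least $1/4$. So the next set $A$, which is contained in the present one, is smaller by a factor of at least $7/8$. There are therefore $O(\kappa)$ iterations.

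Upon failure, $|F|=O(k\kappa^4)$ and every $L_b$ meets $L(F)$ in a nonzero vector. These vectors are linearly independent as $b$ ranges over an independent set. Thus $\nu\le2|F|=O(k\kappa^4)$. Consequently every $k$ below a suitable constant multiple of $\nu/\kappa^4$ produces an output.
\end{IEEEproof}

\section{Disjoint Augmenting Paths}
\label{sec:phase}

Let $M$ be a matching in the complete graph on a set $V$ of at most $n$ vertices, with integer costs $w$. Assume that no alternating cycle has negative gain and that at least two vertices are free. An augmenting path is \emph{best} if it has the least gain and, subject to this, the fewest edges.

\subsection{The Construction}

Form a complete graph $K$ of odd order by adding a vertex $r'$ for every free vertex $r$, and one more vertex $s$. An edge $e$ inside $V$ gets cost $c(e)=nw(e)-1$ if $e\in M$, and $c(e)=nw(e)+1$ otherwise. A path inside $V$ then has gain equal to $n$ times its old gain plus its number of edges. The edges $rr'$ and $sr'$ get cost $0$. All other edges are \emph{heavy}. Their cost is $10|V(K)|$ times one plus the largest absolute value of the preceding costs.

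The matching $M^+=M\cup\{rr':r\text{ free}\}$ is a minimum cost perfect matching of $K-s$, so Lemma~\ref{lem:compute} applies. In this section we shift $\mu$ by a constant so that $\mu(s)=0$, and shift $\theta$ and $h$ accordingly. Then $\mu(v)$ is the least gain of an $M^+$-alternating path of even length from $s$ to $v$. In particular, $\mu(r)=0$ for free $r$, and $\Lambda=\min_r\mu(r')$ is the gain of a best path.

The \emph{nodes} are the components of the graph $\{e:\theta(e)<\Lambda\}$. Each node is a blossom or a single vertex. Heavy edges have $\theta>\Lambda$, and $\theta(sr')=\theta(rr')=\mu(r')\ge\Lambda$. So $\{s\}$ and all $\{r'\}$ are nodes. Let $B^*$ be the component of $s$ in $\{e:\theta(e)\le\Lambda\}$, a blossom of height $\Lambda$. Let $H$ be the multigraph on the nodes inside $B^*$ whose edges are those with $\theta=\Lambda$ between distinct nodes. By Lemma~\ref{lem:blossoms}, these are exactly the tight edges between such nodes.

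Since $M^+$ is tight, it induces a perfect matching of $H-s$, whose edges we call \emph{units}. A \emph{route} is a cycle of $H$ through $s$ in which every other node meets one unit and one non-unit edge of the cycle. Routes are \emph{disjoint} if they share only $s$.

Orient each unit so that its \emph{head} is the endpoint with the smaller value of $\mu(v)\bmod n\in\{0,\dots,n-1\}$. Ties are broken arbitrarily. Define a digraph $\Gamma$ on the units as follows. For $e\neq e'$, there is an arc $e\to e'$ if a non-unit edge of $H$ joins the head node of $e$ to the tail node of $e'$. The sources are the units of the form $rr'$. Call $\{e,e'\}$ a \emph{bridge pair} if $e\ne e'$ and an edge of $H$ joins their head nodes. A set $I$ of bridge pairs is \emph{linked} if $\rho(\bigcup I)=2|I|$ in $\Gamma$.

\begin{lemma}
\label{lem:routes}
There are $k$ vertex-disjoint best paths if and only if there is a linked set of $k$ bridge pairs. Given such a set, the paths can be found in $\NC$.
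\end{lemma}

\begin{IEEEproof}
\emph{From paths to routes.} Extend a best path from $r_1$ to $r_2$ to the odd cycle $Z=s\,r_1'\,r_1\cdots r_2\,r_2'\,s$, of gain $\Lambda$. For $v$ on $Z$, let $a(v)\ge\mu(v)$ be the gain of the arc of $Z$ from $s$ to $v$ that has even length, with $a(s)=0$. Every edge $uv$ of $Z$ satisfies
\begin{equation}
\label{eq:cycle}
\theta(uv)\le c(uv)+a(u)+a(v)=\Lambda .
\end{equation}
So $Z$ lies in $B^*$, and its edges between distinct nodes belong to $H$. The perfect matching $M^+\oplus(Z-r_2's)$ of $K-r_2'$ has minimum cost and is therefore tight. Both it and $M^+$ have exactly one edge leaving each nontrivial node. Hence $Z$ projects to a route. A route contains the unit of each of its nodes other than $s$, so disjoint paths give disjoint routes.

\emph{From routes to paths.} Take a route whose edges at $s$ are $sr_1'$ and $sr_2'$. Exchange its units for its other edges, omitting $sr_2'$. In each nontrivial node $B$ of the route, replace the matching by a tight perfect matching of $B-x$, where $x$ is the endpoint of the non-unit route edge. The result is a tight perfect matching of $K-r_2'$. Its cost exceeds that of $M^+$ by $\mu(r_2')=\Lambda$. Alternating cycles have nonnegative gain, so the path in its symmetric difference with $M^+$ has gain $\Lambda$. This gives a best path that projects to the route. Disjoint routes give disjoint paths.

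\emph{Routes and bridge pairs.} Traverse a route, and let $Z$ be the cycle obtained from it as above. Suppose that it passes a unit from $u$ to $v$. Since $\theta(uv)=\Lambda$, (\ref{eq:cycle}) forces $\mu(u)=a(u)$ and $\mu(v)=a(v)$. Thus $\mu(v)\bmod n$ counts the edges inside $V$ on the initial part of $Z$ up to $v$. Likewise, $\mu(u)\bmod n$ counts those on the final part starting at $u$.

The first count increases strictly from one unit to the next, and the second decreases strictly. So the route passes an initial sequence of units toward their heads, and all later units away from their heads. Both sequences are nonempty, since a source $rr'$ has head $r$. They form two disjoint paths of $\Gamma$ from sources to the members of a bridge pair. Conversely, two such paths form a route, because $sr'$ is an edge of $H$ whenever $rr'$ is. Disjointness is preserved in both directions. The last claim follows from Fact~\ref{fact:flow} and Lemma~\ref{lem:compute}.
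\end{IEEEproof}

\subsection{A Maximal Family}

\begin{theorem}
\label{thm:phase}
An inclusion-maximal family of vertex-disjoint best paths can be found in $\NC$.
\end{theorem}

\begin{IEEEproof}
Discard the bridge pairs $b$ with $\rho(b)<2$. By Fact~\ref{fact:gammoid}, the remaining $O(n^2)$ pairs span planes, whose independent sets are the linked sets. Fact~\ref{fact:flow} implements the rank oracle. Let $\nu$ be the largest number of disjoint best paths. Theorem~\ref{thm:pairs} and Lemma~\ref{lem:routes} give $\Omega(\nu/\log^4n)$ of them.

Delete their vertices, and repeat as long as an augmenting path of the same gain and length remains. The hypothesis on cycles is inherited, and $\nu$ falls by at least the number of paths found. Hence $O(\log^5n)$ repetitions suffice.
\end{IEEEproof}

We call one application of Theorem~\ref{thm:phase} a \emph{phase}.

\section{The Scaling Algorithm}
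\label{sec:scaling}

Now let $G$ be complete, with an even number $n$ of vertices. A perfect matching $M$ is \emph{good} for costs $c$ if
$$c(N)-c(M)+|M\oplus N|\ge0$$
for every perfect matching $N$. Equivalently, $M$ is optimal after the costs are lowered by one on $M$ and raised by one elsewhere.

\subsection{One Scale}

The input to a scale consists of even integer costs $b$, a perfect matching that is optimal for $b$, and integer costs $c$ with $|c(e)-b(e)|\le3$. The output is a perfect matching that is good for $c$. In a bipartite graph, vertex potentials would make all costs nonnegative and the optimum $O(n)$. This is impossible in general.

\begin{example}
Partition the vertices into triangles $T_1,\dots,T_{n/3}$. Edges inside a triangle cost $0$, and edges between $T_i$ and $T_j$ cost $2(i+j)$. Potentials that keep all reduced costs nonnegative have a nonpositive sum on every triangle. The reduced optimum therefore remains $\Omega(n^2)$.
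\end{example}

Let $\tau=\lceil n^{1/3}\rceil$. A scale has four steps.

\textbf{Step 1.} Add a vertex $s$, joined to all vertices at cost $0$, and compute $\mu$, $h$ and the blossoms for the costs $b$. Call a blossom \emph{large} if it contains $s$ or has more than $\tau$ vertices, and \emph{small} otherwise. Let $B_v$ be the smallest large blossom containing $v$. Put
\begin{align*}
\pi(v)&=h(B_v)/2-\mu(v),\\
\tilde c(uv)&=c(uv)+3-\pi(u)-\pi(v).
\end{align*}
These are integers, since $b$ is even. The remaining steps work in $G$ with the costs $\tilde c$.

\textbf{Step 2.} In each maximal small blossom in parallel, find a matching of least cost among matchings of all sizes. To do so, start from the empty matching, repeatedly augment along a path of least gain, and keep the cheapest matching seen. Let $M_0$ be the union of these matchings, and set $M=M_0$.

\textbf{Step 3.} Define the \emph{value} of an edge set by $\val(L)=g(L)+|L|$. It is the gain when $\tilde c$ is lowered by one on $M$ and raised by one elsewhere. While $M$ is not perfect and the least value $\lambda$ of an augmenting path is below $\tau$, execute the following \emph{level}. Run phases with these modified costs, setting aside the vertices of the paths found, until no augmenting path of value $\lambda$ remains. Then restore the vertices and augment along all the paths found.

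\textbf{Step 4.} While $M$ is not perfect, augment along one path of least value.

\subsection{Analysis}

We first show that the potentials $\pi$ do their job on all but $O(n/\tau)$ vertices.

\begin{lemma}
\label{lem:potentials}
Every edge of $G$ that is not inside a small blossom has $\tilde c\ge0$. Moreover, $G$ has a matching $N^*$ with $|N^*|\ge n/2-n/\tau-1$ such that $\tilde c(N^*)\le\tilde c(N)+3n$ for every matching $N$ of $G$.
\end{lemma}

\begin{IEEEproof}
Put
$$\tilde b(uv)=b(uv)-\pi(u)-\pi(v)=\theta(uv)-\frac{h(B_u)+h(B_v)}2 .$$
Then $\tilde b\le\tilde c\le\tilde b+6$ on $G$. If $uv$ is not inside a small blossom, the smallest blossom containing it contains $B_u$ and $B_v$. Lemma~\ref{lem:blossoms} then gives $\tilde b(uv)\ge0$, which proves the first claim.

For a small blossom $B$, let $z_B>0$ be the height of its parent minus its own height. If $uv$ is inside a small blossom, then $B_u=B_v$. In both cases,
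\begin{equation}
\label{eq:small}
\tilde b(uv)\ \ge\ -\sum_{\text{small }B\ni u,v}z_B ,
\end{equation}
with equality if $uv$ is tight and $B_u=B_v$. Hence every matching has $\tilde b$-cost at least $-\zeta$, where $\zeta=\sum_{\text{small }B}z_B(|B|-1)/2$.

The large blossoms form a tree with $t\le n/\tau+1$ leaves. For each large $B$ choose $v\in B$, inside a large child if there is one. Take a tight perfect matching of $B-v$, and keep only its edges that avoid the large children of $B$. Consider the vertices $u$ with $B_u=B$. If $B$ is a leaf, one of them is left uncovered. If $B$ has $k\ge1$ large children, at most $k-1$ of them are left uncovered. Indeed, no matching edge leaves the child containing $v$, and exactly one leaves each of the others.

The kept edges thus form a matching that misses at most $2t-1$ vertices. It is full on every small blossom, and its edges satisfy (\ref{eq:small}) with equality. So its $\tilde b$-cost is $-\zeta$. Its edge at $s$, if there is one, has $\tilde b=0$. Deleting that edge gives a matching $N^*$ that misses at most $2t$ vertices of $G$ and has $\tilde c(N^*)\le-\zeta+3n$.
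\end{IEEEproof}

\begin{theorem}
\label{thm:scale}
Steps 1--4 produce a perfect matching that is good for $c$, using $O(n^{2/3}\sqrt{\log n})$ consecutive $\NC$ computations.
\end{theorem}

\begin{IEEEproof}
Step 1 is in $\NC$ by Lemma~\ref{lem:compute}. In Step 2, every intermediate matching is cheapest for its size and has no negative alternating cycle. So Theorem~\ref{thm:phase} supplies the paths, and at most $\tau$ consecutive phases are needed. By Lemma~\ref{lem:potentials}, $M_0$ has the least $\tilde c$-cost among all matchings of $G$.

\emph{The invariant.} For a matching $N$ of any size, put
$$\Phi_{M,\lambda}(N)=\tilde c(N)-\tilde c(M)+|M\oplus N|-\lambda(|N|-|M|).$$
We maintain that $\Phi_{M,\lambda}\ge0$. This holds for $M_0$ with $\lambda=0$. It implies that alternating cycles have nonnegative value, as Theorem~\ref{thm:phase} requires, and that augmenting paths have value at least $\lambda$.

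The function $\Phi_{M,\lambda}$ is additive over the components of $M\oplus N$, and only augmenting paths have a contribution that decreases with $\lambda$. So the invariant survives raising $\lambda$ to the least value of an augmenting path. If $M'$ is obtained by augmenting along disjoint paths of value $\lambda$, then $\Phi_{M,\lambda}(M')=0$. Therefore
\begin{equation}
\label{eq:invariant}
\Phi_{M',\lambda}(N)=\Phi_{M,\lambda}(N)+2\,|(M\oplus M')\cap(M'\oplus N)| .
\end{equation}
The invariant thus holds throughout Steps 3 and 4. On perfect matchings, $\tilde c$ and $c$ differ by a constant. Hence the final matching is good for $c$.

\emph{The number of levels.} Suppose that a level turns $M$ into $M'$, and that $P$ is an $M'$-augmenting path of the same value $\lambda$. By (\ref{eq:invariant}) with $N=M'\oplus P$, the path $P$ shares no edge with the paths of that level. It shares no vertex with them either, since it would contain the $M'$-edge at that vertex. So $P$ is an $M$-augmenting path of value $\lambda$ that avoids all paths found, a contradiction. Hence the integer $\lambda\ge0$ increases after each level, and there are at most $\tau$ levels.

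\emph{The number of free vertices.} Apply the invariant to $N^*$. Lemma~\ref{lem:potentials} gives $\lambda(|N^*|-|M|)\le4n$. For $\lambda\ge1$, this means
\begin{equation}
\label{eq:free}
\frac n2-|M|\ \le\ \frac{4n}\lambda+\frac n\tau+1 .
\end{equation}
Step 4 starts with $\lambda\ge\tau$, so it takes at most $5n/\tau+1$ phases.

\emph{The number of phases in Step 3.} Let $\ell_\lambda$ be the total number of edges on the paths of level $\lambda$. The gains of all the paths of Step 3 add up to $\tilde c(M)-\tilde c(M_0)\ge0$. Their total length is therefore at most their total value. By (\ref{eq:free}), at most $4n/j+n/\tau+1$ of them have value at least $j$. Thus
$$\sum_\lambda\ell_\lambda\le\sum_{j=1}^{\tau-1}\left(\frac{4n}j+\frac n\tau+1\right)=O(n\log n).$$
Each phase finds a maximal family, so the path length increases strictly from phase to phase within a level. Lengths are odd, and hence level $\lambda$ has at most $\sqrt{\ell_\lambda}$ phases. One more computation detects its end. By the Cauchy--Schwarz inequality, Step 3 takes $O(\tau+\sqrt{\tau n\log n})$ consecutive $\NC$ computations. The choice of $\tau$ gives the bound.
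\end{IEEEproof}

\subsection{The Main Result}

\begin{theorem}
\label{thm:main}
Given a graph with $n$ vertices and integer edge costs of absolute value at most $W$, a deterministic parallel algorithm with polynomially many processors finds a minimum cost perfect matching, or reports that there is no perfect matching, in time $\tO(n^{2/3}\log W)$.
\end{theorem}

\begin{IEEEproof}
We may assume that $n$ is even. Add all missing edges at cost $nW+1$. An optimal matching uses one of them only if the original graph has no perfect matching. Add $W$ to all costs and multiply them by $n+1$. The costs of two perfect matchings now differ by a multiple of $n+1$, so a good matching is optimal.

Let $c_i$ consist of the $i$ leading bits of the costs, all written with the same number $O(\log(nW))$ of bits. Every perfect matching is good for $c_0=0$. Suppose that $M$ is good for $c_i$. Then it is optimal for the costs $b$ equal to $2c_i-2$ on $M$ and to $2c_i+2$ elsewhere, and $|c_{i+1}-b|\le3$. Theorem~\ref{thm:scale} gives a matching that is good for $c_{i+1}$. All numbers that occur have $O(n^2+\log W)$ bits.
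\end{IEEEproof}

\begin{remark}
Maximum weight matching, minimum weight $T$-joins, the undirected Chinese postman problem, and shortest paths in undirected graphs without negative cycles all reduce to minimum cost perfect matching on $O(n)$ vertices \cite[Ch.~26, 29]{Sch03}. These reductions need only shortest paths with nonnegative lengths and Euler tours, which are in $\NC$. The bound of Theorem~\ref{thm:main} therefore holds for each of them.
\end{remark}

\begin{remark}
The bipartite matching subroutine is used only for disjoint paths in $\Gamma$ and never receives the input costs. This is why $W$ need not be polynomially bounded. We have made no attempt to reduce the number of processors, which is a polynomial of high degree.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

Minimum cost perfect matching in general graphs can be solved deterministically in parallel time $\tO(n^{2/3}\log W)$ on polynomially many processors. Each phase of the algorithm is in $\NC$, so the exponent comes entirely from the number of phases. It arises because a phase handles only paths that agree in both value and length. A procedure that handled a whole level in $\NC$ would give the exponent $1/2$ through the same analysis, with $\tau=\sqrt n$. It remains open whether the dependence on $W$ can be removed while keeping the time sublinear, and whether matching in general graphs is in $\NC$.

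\end{document}
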